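\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,theorem}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
{\theorembodyfont{\normalfont\rmfamily}
\newtheorem{rem}{Remark}
}
\newenvironment{pf}{\par\noindent\textsc{Proof}\hspace{1em}}
 {\hspace*{\fill}\rule{6pt}{6pt}\par\vspace{.4\baselineskip}}

\makeatletter
\def\section{\@startsection{section}{1}{0pt}{12pt plus 2pt minus 2pt}{-4pt}{\bfseries}}
\makeatother
\numberwithin{equation}{section}

\title{Geodesics of compact homogeneous symplectic manifolds\\
with Ricci-type curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cahen, Gutt, Horowitz and Rawnsley
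that a compact homogeneous symplectic manifold with finite fundamental group,
carrying an invariant connection with Ricci-type curvature, is $\P_n(\C)$ with
its Fubini--Study connection. Along each geodesic the moment map satisfies a
linear differential equation with constant coefficients. Since the moment map
is bounded, the Ricci tensor is definite, and it then provides the K\"ahler
metric. Neither the structure theory of Lie groups nor the classification of
symplectic symmetric spaces is used.
\end{abstract}

On a connected symplectic manifold $(M,\omega)$ of dimension $2n\ge4$, the
curvature of a symplectic connection has two irreducible components under
$Sp(2n,\R)$ \cite{Vaisman}. One is built from $\omega$ and the Ricci tensor and
the other is trace-free. The curvature is of Ricci type if the second component
is zero. Connections of this kind solve the field equations of Bourgeois and
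Cahen \cite{BC}, and the basic compact example is the Levi-Civita connection of
$\P_n(\C)$.

The purpose of this note is to give an elementary proof of the main result of
Cahen, Gutt, Horowitz and Rawnsley \cite{CGHR}, which characterises this
example.

\begin{thm}\label{thm:1}
Let $(M,\omega)$ be a compact connected symplectic manifold with finite
fundamental group, and let $\nabla$ be a symplectic connection on $M$ with
Ricci-type curvature. Suppose that a Lie group $G$ acts transitively on $M$,
preserving $\omega$ and $\nabla$. Then there is a diffeomorphism
$M\to\P_n(\C)$ which carries $\omega$ to a constant multiple of the K\"ahler
form of the Fubini--Study metric, and $\nabla$ to the Levi-Civita connection of
that metric.
\end{thm}

The proof in \cite{CGHR} identifies the universal cover of $M$ with a coadjoint
orbit of a compact group and obtains local symmetry from its Euler
characteristic. It then develops the orbit onto a symplectic symmetric space
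and appeals to the classification of such spaces with Ricci-type curvature
\cite{CGR}. Cahen and Schwachh\"ofer \cite[Theorem~D]{CS} later classified the
compact simply connected manifolds with a special symplectic connection. Their
result removes the homogeneity assumption, and rests on the realisation of these
connections as reductions of parabolic contact manifolds.

Here we show first that the Ricci tensor is definite, by following the moment
map along a geodesic. A trace then shows that it is parallel, and we are left
with a K\"ahler manifold of constant positive holomorphic sectional curvature.
The only classification we quote is the classical one of these manifolds.

Several of the ingredients are known. Lemma~\ref{lem:bianchi} is a form of
\cite[Lemma~1]{CGHR}; the Bianchi identity is also used with a repeated argument
in \cite{RT}. The computation of $A^2$ in \S\ref{section:3} is that of
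\cite{CGR}, and the final use of fixed points is taken from \cite{CGHR}.
Identity (\ref{eq:sect}), the symplectic product of a Jacobi field with the
velocity, and the case of a parallel definite Ricci tensor are all studied by
Fox \cite{Fox}. The idea of proving completeness by using symmetries to bound
the velocity is due to Marsden \cite{Marsden}. Equation (\ref{eq:ode}) is the
form taken along geodesics by Tanno's equation on a K\"ahler manifold
\cite{Tanno}, which is known to force definiteness in the compact
pseudo-K\"ahler case \cite{FR}. Our contribution is the argument of
\S\ref{section:2}, where this equation is applied before any compatible metric
is available. All these steps are proved below.

In \S\ref{section:1} we draw one consequence from the second Bianchi identity.
In \S\ref{section:2} we show that, in the compact homogeneous case, the Ricci
tensor is definite and parallel. The proof of Theorem~\ref{thm:1} is completed
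in \S\ref{section:3}.

\section{}\label{section:1}
Let $\nabla$ be a symplectic connection on $(M,\omega)$, that is, a torsion-free
connection for which $\omega$ is parallel. We follow the conventions of
\cite{CGHR}:
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
R(X,Y;Z,T)=\omega(R(X,Y)Z,T),
\]
and $r(X,Y)=\Tr[Z\mapsto R(X,Z)Y]$ is the Ricci tensor, which is symmetric. Put
\[
g=-\frac{1}{2(n+1)}\,r .
\]
At this stage $g$ may be degenerate or indefinite. By definition, the curvature
is of Ricci type if
\begin{equation}\label{eq:R}
\begin{split}
R(X,Y;Z,T)={}&2\omega(X,Y)g(Z,T)+\omega(X,Z)g(Y,T)+\omega(X,T)g(Y,Z)\\
&-\omega(Y,Z)g(X,T)-\omega(Y,T)g(X,Z).
\end{split}
\end{equation}
We assume this from now on. In particular
\begin{equation}\label{eq:sect}
R(X,Z;Z,Z)=4\,\omega(X,Z)\,g(Z,Z).
\end{equation}

\begin{lem}\label{lem:bianchi}
If $X,Z\in T_xM$ and $\omega(X,Z)=0$, then $(\nabla_Xg)(Z,Z)=0$.
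\end{lem}

\begin{pf}
Write $S_X=\nabla_Xg$. Since $\omega$ is parallel, $\nabla_XR$ is given by
(\ref{eq:R}) with $S_X$ in place of $g$. When $\omega(X,Z)=0$, the three terms
of the second Bianchi identity
\[
(\nabla_ZR)(X,Y;Z,Z)+(\nabla_XR)(Y,Z;Z,Z)+(\nabla_YR)(Z,X;Z,Z)=0
\]
are $2\omega(X,Y)S_Z(Z,Z)-2\omega(Y,Z)S_Z(X,Z)$, then $4\omega(Y,Z)S_X(Z,Z)$,
and $0$. So for every $Y$
\begin{equation}\label{eq:bianchi}
\omega(X,Y)\,S_Z(Z,Z)+\omega(Y,Z)\bigl[2S_X(Z,Z)-S_Z(X,Z)\bigr]=0 .
\end{equation}
As $2n\ge4$, for any $Z$ there are $X,Y$, both $\omega$-orthogonal to $Z$, with
$\omega(X,Y)=1$. Hence $S_Z(Z,Z)=0$ for all $Z$, and polarising gives
$S_Z(X,Z)=-\frac12S_X(Z,Z)$. Equation (\ref{eq:bianchi}) now reads
$\frac52\,\omega(Y,Z)S_X(Z,Z)=0$ for every $Y$, which proves the Lemma.
\end{pf}

\section{}\label{section:2}
Assume now the hypotheses of Theorem~\ref{thm:1}. Let $X_1,\dots,X_k$ be the
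vector fields on $M$ generated by a basis of the Lie algebra of $G$. The
$1$-forms $i(X_j)\omega$ are closed, and $H^1(M;\R)=0$ because the fundamental
group is finite. So $i(X_j)\omega=dh_j$ for some functions $h_j$. The $X_j$ span
every tangent space, and therefore the moment map
\[
h=(h_1,\dots,h_k):M\to\R^k
\]
is an immersion.

\begin{lem}\label{lem:positive}
The tensor $g$ is positive definite.
\end{lem}

\begin{pf}
Let $v$ be a non-zero tangent vector and let $\gamma:I\to M$ be the maximal
geodesic with $\dot\gamma(0)=v$. By Lemma~\ref{lem:bianchi} with
$X=Z=\dot\gamma$, the function $g(\dot\gamma,\dot\gamma)$ is constant, equal to
$\kappa=g(v,v)$.

The flow of $X_j$ takes geodesics to geodesics, so $X_j$ is a Jacobi field along
$\gamma$:
\[
\nabla_{\dot\gamma}\nabla_{\dot\gamma}X_j=-R(X_j,\dot\gamma)\dot\gamma .
\]
Put $f=h\circ\gamma$. Its components satisfy $f_j'=\omega(X_j,\dot\gamma)$.
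Differentiating twice more gives
$f_j'''=-R(X_j,\dot\gamma;\dot\gamma,\dot\gamma)$, so by (\ref{eq:sect})
\begin{equation}\label{eq:ode}
f'''+4\kappa f'=0 .
\end{equation}

This equation is linear with constant coefficients, so $f'=dh(\dot\gamma)$ is
bounded on each bounded subinterval of $I$. The sets
$\{w\in TM : |dh(w)|\le C\}$ are compact, since $h$ is an immersion of a compact
manifold. Thus $\dot\gamma$, an integral curve of the geodesic flow, stays in a
compact subset of $TM$ for bounded time. Hence $I=\R$.

Now $f$ is a solution of (\ref{eq:ode}) on the whole line. It is bounded because
$M$ is compact, and it is not constant because $f'(0)=dh(v)\ne0$. For $\kappa=0$
the solutions are polynomials, and for $\kappa<0$ they are combinations of $1$
and $e^{\pm2\sqrt{-\kappa}\,t}$. In both cases every bounded solution is
constant. So $\kappa>0$.
\end{pf}

Define the endomorphism $A$ of $TM$ by
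\[
g(X,Y)=\omega(X,AY).
\]

\begin{lem}\label{lem:parallel}
The metric $g$ is parallel, so $\nabla$ is its Levi-Civita connection.
\end{lem}

\begin{pf}
Both $g$ and $\omega$ are $G$-invariant, so the Riemannian volume form $\vol_g$
is a constant multiple of $\omega^n$ and is parallel. For a $g$-orthonormal
basis $e_1,\dots,e_{2n}$ of $T_xM$ we have
$\nabla_X\vol_g=\frac12\sum_i(\nabla_Xg)(e_i,e_i)\vol_g$. Hence
\[
\sum_i(\nabla_Xg)(e_i,e_i)=0\qquad\mbox{for all }X\in T_xM.
\]
Given a unit vector $Z$, choose the basis with $e_1=Z$ and take $X=AZ$. For
$i\ge2$ we have $\omega(e_i,AZ)=g(e_i,Z)=0$, so these terms vanish by
Lemma~\ref{lem:bianchi}. This leaves $(\nabla_{AZ}\,g)(Z,Z)=0$.

The linear form $X\mapsto(\nabla_Xg)(Z,Z)$ also vanishes on the hyperplane
$\omega(Z,\,.\,)=0$, by Lemma~\ref{lem:bianchi}. This hyperplane does not contain
$AZ$, since $\omega(Z,AZ)=1$. So the form is zero for every $Z$, and
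$\nabla g=0$.
\end{pf}

\section{}\label{section:3}
We can now prove Theorem~\ref{thm:1}. The endomorphism $A$ is invertible by
Lemma~\ref{lem:positive} and parallel by Lemma~\ref{lem:parallel}. It is
skew-symmetric for $g$, because $g(AZ,Z)=\omega(AZ,AZ)=0$. The curvature
endomorphisms are also skew-symmetric for $g$, so
\[
\begin{split}
0=g(R(X,Y)Z,Z)&=R(X,Y;Z,AZ)\\
&=\omega(X,Z)\,\omega(Y,A^2Z)-\omega(Y,Z)\,\omega(X,A^2Z).
\end{split}
\]
Here we have put $T=AZ$ in (\ref{eq:R}), where the first term vanishes and the
third and fifth cancel. Thus $A^2Z$ is proportional to $Z$ for every $Z$, and
$A^2$ is a scalar. As $A$ is skew-symmetric, invertible and parallel,
$A^2=-c^2\Id$ for a constant $c>0$.

It follows that $J=A/c$ is a parallel $g$-orthogonal almost complex structure,
so $(M,g,J)$ is a K\"ahler manifold. Since $AJ=-c\Id$, its K\"ahler form is
\[
g(JX,Y)=-g(X,JY)=-\omega(X,AJY)=c\,\omega(X,Y).
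\]
By (\ref{eq:sect}), the holomorphic sectional curvature in the direction of a
unit vector $Z$ is
\[
g(R(JZ,Z)Z,JZ)=-c\,R(JZ,Z;Z,Z)=-4\,\omega(AZ,Z)=4 .
\]

By the theorem of Hawley and Igusa \cite[Ch.~IX, Theorems~7.8 and~7.9]{KN}, a
complete simply connected K\"ahler manifold of complex dimension $n$ with
constant holomorphic sectional curvature $4$ is holomorphically isometric to
$\P_n(\C)$ with the Fubini--Study metric of that curvature. This applies to the
universal cover of $M$. A deck transformation is then a holomorphic isometry of
$\P_n(\C)$, and so is induced by a unitary matrix. An eigenvector of the matrix
gives a fixed point, so the deck transformation is the identity.

Hence $(M,g,J)$ is itself holomorphically isometric to $\P_n(\C)$. The isometry
carries $\omega$ to $1/c$ times the K\"ahler form and, by
Lemma~\ref{lem:parallel}, carries $\nabla$ to the Levi-Civita connection.
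Theorem~\ref{thm:1} is proved.

\begin{rem}
The assumption $2n\ge4$, which is made throughout \cite{CGHR}, was used only in
Lemma~\ref{lem:bianchi}. For $n=1$ equation (\ref{eq:R}) always holds, $M$ is a
sphere, and that Lemma asserts that the invariant cubic form
$Z\mapsto(\nabla_Zg)(Z,Z)$ is zero. If it were not, its real null lines would
form a non-empty finite covering of the sphere, and so would give a line field
on it, which is impossible. Thus the theorem also holds for $n=1$.
\end{rem}

\end{document}
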